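\documentclass{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amssymb}
\usepackage{amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\meas}{meas}

\title[Equidistribution of a cotangent sum]{An elementary proof of the equidistribution of a cotangent sum associated to the Estermann zeta function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The cotangent sum $c_0(r/b)$ is essentially a special value of the Estermann zeta function, and it occurs in the Nyman-Beurling approach to the Riemann Hypothesis. H. Maier and M. Th. Rassias showed that $c_0(r/b)/b$ has a continuous limiting distribution as $b\rightarrow+\infty$, and they determined its moments.

We give a short and elementary proof of their theorem, including the continuity, for $r/b$ in any subinterval of $[0,1]$. It rests on one inequality for sums of fractional parts. It uses no functional equation, no reciprocity formula, no method of moments and no bound of Weil.
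\end{abstract}

\maketitle

\section{Introduction}
The distribution of the cotangent sums attached to the Estermann zeta function was determined by H. Maier and M. Th. Rassias \cite{MR}. Shorter routes were found by S. Bettin \cite{Be} and by S. Bettin and S. Drappeau \cite{BD}. Both draw on the modular properties of these sums. In the present paper we show that such properties are not needed, and that the whole main theorem of \cite{MR} follows quickly from an elementary inequality for the sawtooth function.

\subsection{The cotangent sum and earlier work}
\begin{definition}
For coprime integers $r$, $b$ with $b\geq 2$, put
$$c_0\left(\frac{r}{b}\right):=-\sum_{m=1}^{b-1}\frac{m}{b}\cot\left(\frac{\pi mr}{b}\right).$$
By $\bar r$ we denote the integer with $0<\bar r<b$ and $r\bar r\equiv 1\pmod b$.
\end{definition}

M. Ishibashi \cite{Is} showed that the Estermann zeta function $E(s,r/b,0)$ equals $\frac14+\frac i2c_0(r/b)$ at $s=0$. The number $-c_0(\bar r/b)$ is the sum of V. I. Vasyunin \cite{Va}, which enters the Nyman-Beurling criterion. S. Bettin and J. B. Conrey \cite{BC} proved a reciprocity formula for $c_0$.

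The theorem of Maier and Rassias has two parts: (i) the continuity of a certain distribution function, and (ii) a limit law for $c_0(r/b)/b$, together with its moments. Their proof of (ii) depends on a long study of the fractions $jb/r$ in short intervals.

Bettin \cite{Be} gave a much simpler proof of (ii). He computes the moments from the functional equation of the Estermann zeta function, with Weil's bound entering when $r/b$ is restricted to a subinterval. He then shows that the moments determine the limit. This step uses the reciprocity formula, estimates of R. de la Bret\`eche and G. Tenenbaum \cite{BT} and the metric theory of continued fractions. Maier and Rassias \cite{MR2} carried out this step independently. Both papers quote (i) from \cite{MR}.

Bettin and Drappeau \cite{BD} avoid moments. For a large class of quantum modular forms, they iterate the reciprocity formula along continued fractions, obtain a limit law in the full range $0<r<b$, and prove that it has no atoms. For $c_0$, their method takes the results of \cite{BC} as its input.

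\subsection{Main result}
\begin{definition}
With $\{u\}=u-\lfloor u\rfloor$ and $\meas$ the Lebesgue measure, put
$$g(x)=\sum_{l=1}^{+\infty}\frac{1-2\{lx\}}{l},\qquad F(z)=\meas\{x\in[0,1]\::\:g(x)\leq z\}.$$
Let $C_0(\mathbb{R})$ be the space of continuous functions on $\mathbb{R}$ that vanish at infinity.
\end{definition}
\noindent\textit{Remark.} We shall see in Lemma \ref{ae} that the series converges almost everywhere.

\begin{theorem}\label{main}
i) The function $F$ is continuous.\\
ii) Fix $0\leq A_0<A_1\leq 1$. The numbers
$$H_k=\int_0^1\left(\frac{g(x)}{\pi}\right)^{2k}dx\qquad(k=0,1,2,\ldots)$$
are finite and positive, and exactly one positive Borel measure $\mu$ on $\mathbb{R}$ satisfies the following conditions.\\
(a) Whenever $\alpha<\beta$,
$$\mu([\alpha,\beta])=(A_1-A_0)\bigl(F(\pi\beta)-F(\pi\alpha)\bigr).$$
(b) The moment $\int x^k\,d\mu$ equals $(A_1-A_0)H_{k/2}$ for even $k$, and $0$ for odd $k$.\\
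(c) With $\phi$ the Euler function, every $f\in C_0(\mathbb{R})$ satisfies
\begin{equation}\label{limit}
\lim_{b\rightarrow+\infty}\frac{1}{\phi(b)}\sum_{\substack{r\::\:(r,b)=1\\ A_0b\leq r\leq A_1b}}f\left(\frac1b\,c_0\left(\frac rb\right)\right)=\int f\,d\mu.
\end{equation}
\end{theorem}

\noindent\textit{Remark.} This is Theorem 1.5 of \cite{MR}, where $1/2<A_0<A_1<1$ is assumed. (We refer throughout to the arXiv version.) The wider range is due to Bettin \cite{Be}.

We have restored a factor $\pi$ in (a). As printed in \cite{MR}, with $F(\beta)-F(\alpha)$, condition (a) would give $\int x^2d\mu=\pi^2(A_1-A_0)H_1$, contrary to (b). The factor is dropped there between formulas (180) and (182). Equivalently, one may keep the printed form of (a), and multiply $g/\pi$ in $H_k$ and $c_0/b$ in (c) by $\pi$.

\subsection{Outline of the proof and further results}
Let $S_n(x)=\sum_{l\leq n}(1-2\{lx\})$. In Section 2, partial summation expresses both $c_0(r/b)/b$ and $g/\pi$ as a sum of the $S_n$ with weights at most $n^{-2}$. We then prove one inequality for $S_n$ (Lemma \ref{key}) and use it twice.

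First, it shows that the series $g$ converges rapidly at almost every point. Its partial sums jump upwards at each rational number, and this keeps the level sets of $g$ from having points of density. This gives (i).

Second, it shows that $S_n$ is $O(n^{5/6})$ on average, both over $[0,1]$ and over the reduced fractions of any denominator $b\geq n$ (Section 3). So only boundedly many $n$ matter, and (ii) follows from the equidistribution of $(r/b,\bar r/b)$. The proof is completed in Section 4.

Apart from basic measure theory, Dirichlet's approximation theorem and the bounds $b/\phi(b)\leq\tau(b)\ll_\epsilon b^\epsilon$ for the divisor function $\tau$, we quote three textbook results.
\begin{itemize}
\item \textit{Weyl's criterion} (see \cite{KN}, Chapter 1, \S6). If the Fourier coefficients of non-zero index of a sequence of probability measures on $[0,1)^2$ tend to $0$, then the integrals of any Riemann integrable Borel function tend to its Lebesgue integral.
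\item \textit{Lebesgue's density theorem.} Almost every point $\xi$ of a measurable set $E\subset\mathbb{R}$ satisfies $\meas(E\cap(\xi-h,\xi+h))\sim 2h$ as $h\rightarrow0^+$.
\item \textit{Khintchine's theorem} (a special case of \cite{Kh2}, Theorem 32). For almost every $\xi$ there are integers $p$, $q$, with $q$ arbitrarily large, such that
\begin{equation}\label{khin}
\left|\xi-\frac pq\right|<\frac{1}{q^2\log q\,\log\log q}\:.
\end{equation}
\end{itemize}

Several ideas are borrowed. Comparing $c_0(r/b)$ with a truncation of $g$, and then applying Kloosterman sums, is the plan of \cite{MR}. Lemma \ref{key} is a form of the classical block argument for $S_n$ (see A. Ostrowski \cite{Os}), known today as the Denjoy-Koksma inequality. Partial summation is combined with Dirichlet approximation in the study of $g$ in \cite{BT}. The bound for $S_n$ in the proof of Lemma \ref{ae} is a weak form of a result of A. Khintchine \cite{Kh1}. The proof of Lemma \ref{kloo} is the fourth moment method of H. D. Kloosterman \cite{Kl}. S. Jaffard \cite{Ja} used the jumps at nearby rationals to bound the H\"older exponents of series like $g$. What we believe to be new is the proof of (i), and the uniform estimate of Lemma \ref{tail} as the route to (ii).

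Two more known results come at no extra cost. The first is Theorem 1.10 (c), (d) of \cite{MR}. The second, proved in \cite{Be} and \cite{MR2}, answers a question raised in \cite{MR}.
\begin{theorem}\label{further}
Formula \eqref{limit} also holds for every polynomial $f$. Moreover, $H_k\leq(Ck)^{2k}$ for all $k\geq1$, where $C$ is an absolute constant.
\end{theorem}

\section{Expressing $c_0(r/b)$ and $g(x)$ by sums of fractional parts}

\begin{definition}
Let $B(u)=1-2\{u\}$ and
$$S_n(x)=\sum_{l=1}^nB(lx),\qquad M_N(x)=\max_{0\leq n\leq N}|S_n(x)|,\qquad g_K(x)=\sum_{l=1}^K\frac{B(lx)}{l}.$$
For real $Q\geq1$, let $q(x,Q)$ be the least positive integer $q$ such that $|qx-p|<1/Q$ for some integer $p$.
\end{definition}
Clearly $M_N(x)\leq N$, and Dirichlet's theorem gives $q(x,Q)\leq Q$.

\begin{proposition}\label{identity}
For $b\geq2$ and $(r,b)=1$ we have
$$\frac1b\,c_0\left(\frac rb\right)=\sum_{n\geq1}v_b(n)\,S_n\left(\frac{\bar r}{b}\right),$$
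where the weights $v_b(n)$ do not depend on $r$, vanish for $n\geq b/2$, and satisfy
$$0\leq v_b(n)\leq\frac1{n^2},\qquad \lim_{b\rightarrow+\infty}v_b(n)=v_\infty(n):=\frac{1}{\pi n(n+1)}.$$
\end{proposition}
\begin{proof}
Let $w(t)=b^{-1}\cot(\pi t/b)$ for $0<t\leq b/2$, and $w(t)=0$ for $t\geq b/2$. We substitute $m\equiv l\bar r\pmod b$ in the definition of $c_0$ and pair $l$ with $b-l$. This gives
$$\frac1b\,c_0\left(\frac rb\right)=-\frac1b\sum_{l=1}^{b-1}\left\{\frac{l\bar r}{b}\right\}\cot\left(\frac{\pi l}{b}\right)=\sum_{l\geq1}w(l)\,B\left(\frac{l\bar r}{b}\right).$$
Partial summation yields the identity, with $v_b(n)=w(n)-w(n+1)$. For $0<t<b/2$ we have $\sin(\pi t/b)\geq 2t/b$, hence $0\leq-w'(t)\leq\pi/(4t^2)$. This bounds $v_b(n)$. Finally, $w(n)\rightarrow1/(\pi n)$ as $b\rightarrow+\infty$.
\end{proof}

All our estimates for $S_n$ come from the next lemma.
\begin{lemma}\label{key}
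For all real $x$ and all $N,Q\geq1$,
$$M_N(x)\leq M_Q(x)+\frac{5N}{q(x,Q)}.$$
\end{lemma}
\begin{proof}
Let $q=q(x,Q)$ and $|qx-p|<1/Q\leq1/q$. Since $q$ is minimal, $(p,q)=1$. For $1\leq l\leq q$, the number $lx$ lies between $(lp-1)/q$ and $(lp+1)/q$. The function $B(u)+2u=1+2\lfloor u\rfloor$ is non-decreasing, so for any real $y$
$$B\left(y+\frac{lp-1}{q}\right)-\frac4q\leq B(y+lx)\leq B\left(y+\frac{lp+1}{q}\right)+\frac4q.$$
We sum over $l$ and use the identity $\sum_{j\bmod q}B(y+j/q)=B(qy)$. With $y=mx$ we obtain
$$|S_{m+q}(x)-S_m(x)|\leq5\qquad(m\geq0).$$
Any $n\leq N$ is reduced below $q\leq Q$ by at most $N/q$ subtractions of $q$, and the lemma follows.
\end{proof}

\begin{lemma}\label{ae}
Let $\Phi(K)=\log K\,(\log\log K)^{5/2}$. For almost every $x\in[0,1]$ the series $g(x)$ converges, and
$$\frac{g(x)}{\pi}=\sum_{n\geq1}v_\infty(n)S_n(x),\qquad g(x)-g_K(x)=O_x\left(\frac{\Phi(K)}{K}\right)\quad(K\geq16).$$
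\end{lemma}
\begin{proof}
For $j\geq3$ put $X_j(x)=2^j/q(x,2^j)$ and $\lambda_j=j(\log j)^{5/2}$. The function $q(\cdot,2^j)$ takes each of its values on a subset of $[0,1]$ of measure at most $2^{1-j}$. Hence $\meas\{X_j\geq t\}\leq2/t$ for $t>0$, and
$$\sum_{j\geq3}\int_0^1\min\left(1,\frac{X_j(x)}{\lambda_j}\right)dx\leq\sum_{j\geq3}\frac{1+2\log\lambda_j}{\lambda_j}<+\infty.$$
So $\sum_jX_j(x)/\lambda_j$ converges for almost every $x$. Fix such an $x$. Lemma \ref{key} gives $M_{2^{j+1}}\leq M_{2^j}+10X_j$, whence
$$M_{2^J}(x)\leq8+10\lambda_J\sum_{j\geq3}\frac{X_j(x)}{\lambda_j}=O_x(\lambda_J)\qquad(J\geq3).$$
Thus $S_n(x)=O_x(\Phi(n))$ for $n\geq16$. All the assertions now follow from
$$g_K(x)=\frac{S_K(x)}{K+1}+\sum_{n=1}^K\frac{S_n(x)}{n(n+1)}$$
and from $\sum_{n>K}\Phi(n)/n^2\ll\Phi(K)/K$.
\end{proof}

\section{Averages over $r$ for fixed large $b$}

It is convenient to treat the Lebesgue measure as the case $b=\infty$.
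\begin{definition}
For an integer $b\geq2$, let $\nu_b$ be the uniform probability measure on the reduced fractions $a/b$ in $[0,1]$. Let $\nu_\infty$ be the Lebesgue measure on $[0,1]$. For a function $\psi$ on $[0,1]$, put
$$\Lambda_b(\psi)=\frac1{\phi(b)}\sum_{\substack{r\::\:(r,b)=1\\ A_0b\leq r\leq A_1b}}\psi\left(\frac{\bar r}{b}\right),\qquad\Lambda_\infty(\psi)=(A_1-A_0)\int_0^1\psi(x)\,dx.$$
\end{definition}
Since $r\mapsto\bar r$ permutes the reduced residues, we have
\begin{equation}\label{dom}
|\Lambda_b(\psi)|\leq\int|\psi|\,d\nu_b\qquad(2\leq b\leq\infty).
\end{equation}

\begin{lemma}\label{tail}
For $2\leq b\leq\infty$ and all integers $k,K\geq1$ we have, with an absolute implied constant,
$$\Bigl\|\sum_{n\geq K}v_b(n)\,|S_n|\Bigr\|_{L^k(\nu_b)}\ll k\,K^{-1/(6k)}.$$
\end{lemma}
\begin{proof}
Only the terms with $n<b$ contribute. Fix such an $n$. Every interval $I$ satisfies
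$$\nu_b(I)\leq|I|+O(n^{-1/2}).$$
This is trivial for $b=\infty$. For finite $b$, inclusion-exclusion gives it with the error term $\tau(b)/\phi(b)\ll b^{-1/2}$.

The points $x\in[0,1]$ with $q(x,n^{1/2})\leq n^{1/6}$ lie within $n^{-1/2}$ of one of the $O(n^{1/3})$ fractions in $[0,1]$ of denominator at most $n^{1/6}$. So they form a set of $\nu_b$-measure $O(n^{-1/6})$. At all other points, Lemma \ref{key} with $Q=n^{1/2}$ gives $|S_n(x)|\leq n^{1/2}+5n^{5/6}$. As $|S_n|\leq n$ everywhere, we obtain
$$\int\left|\frac{S_n}{n}\right|^kd\nu_b\leq\int\left|\frac{S_n}{n}\right|d\nu_b\ll n^{-1/6}.$$
By Minkowski's inequality and $v_b(n)\leq n^{-2}$, the norm in question is
\[
\ll\sum_{n\geq K}n^{-1-1/(6k)}\ll k\,K^{-1/(6k)}.\qedhere
\]
\end{proof}

The next lemma is well known and is usually deduced from Weil's bound. We include a proof to show that nothing so deep is required.
\begin{lemma}\label{kloo}
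If $\psi$ is bounded and piecewise continuous, then $\Lambda_b(\psi)\rightarrow\Lambda_\infty(\psi)$ as $b\rightarrow+\infty$.
\end{lemma}
\begin{proof}
By Weyl's criterion for the points $(r/b,\bar r/b)$, it suffices to show that
$$T(m,n):=\sum_{\substack{r\bmod b\\ (r,b)=1}}e^{2\pi i(mr+n\bar r)/b}=o(\phi(b))$$
for fixed integers $(m,n)\neq(0,0)$. By symmetry let $m\neq0$. For each unit $t$ modulo $b$ we have $T(mt,n\bar t)=T(m,n)$, and $mt$ takes at least $\phi(b)/|m|$ values modulo $b$. Hence
$$\frac{\phi(b)}{|m|}\,|T(m,n)|^4\leq\sum_{m',n'\bmod b}|T(m',n')|^4=b^2N,$$
where $N$ counts the quadruples of units with $r_1+r_2\equiv r_3+r_4$ and $\bar r_1+\bar r_2\equiv\bar r_3+\bar r_4$. Multiplying the second congruence by $r_1r_2r_3r_4$ and eliminating $r_4$, we get $uvw\equiv0$, where $u=r_1+r_2$, $v=r_3-r_1$, $w=r_3-r_2$. Since $u+v+w=2r_3$, each triple $(u,v,w)$ modulo $b$ comes from at most two quadruples. Therefore
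$$N\leq2\sum_{u,v\bmod b}(uv,b)\leq2\Bigl(\sum_{u\bmod b}(u,b)\Bigr)^2\leq2b^2\tau(b)^2,$$
and so $T(m,n)\ll_{m,\epsilon}b^{3/4+\epsilon}$.
\end{proof}

\section{The limiting distribution}

We begin with part (i) of Theorem \ref{main}.
\begin{lemma}\label{atoms}
For every real $c$, the set $\{x\in[0,1]:g(x)=c\}$ has measure zero.
\end{lemma}
\begin{proof}
Suppose not. By Lemma \ref{ae} there are a constant $C$ and a set $E$ of positive measure such that
\begin{equation}\label{close}
|g_K(x)-c|\leq C\,\frac{\Phi(K)}{K}\qquad(x\in E,\ K\geq16).
\end{equation}
Choose a point of density $\xi$ of $E$ for which Khintchine's theorem holds. Take a solution of \eqref{khin} with $q$ large, and put
$$L=\log q,\qquad h=\frac1{q^2L\log L},\qquad m=\lceil L(\log L)^{7/4}\rceil,\qquad K=mq.$$
Each of the intervals $(p/q-h,\,p/q)$ and $(p/q,\,p/q+h)$ fills a quarter of $(\xi-2h,\xi+2h)$. For large $q$, both must therefore meet $E$. So there are $x,y\in E$ with
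$$x<\frac pq<y,\qquad y-x<2h.$$
The integer $\lfloor ly\rfloor-\lfloor lx\rfloor$ is never negative, and it is positive when $q$ divides $l$. Hence
$$g_K(y)-g_K(x)=2\sum_{l=1}^{K}\frac{\lfloor ly\rfloor-\lfloor lx\rfloor}{l}-2K(y-x)\geq\frac{2\log m}{q}-4Kh.$$
We bound the left hand side by \eqref{close} and multiply by $q$. This gives
$$2\log m\leq\frac{4m}{L\log L}+\frac{2C\,\Phi(mq)}{m}.$$
Since $\Phi(mq)\ll L(\log L)^{5/2}$, both terms on the right are $O((\log L)^{3/4})$. The left hand side is at least $2\log L$. For large $q$ this is a contradiction.
\end{proof}

We turn to part (ii).
\begin{definition}
Let $\mu$ be $A_1-A_0$ times the image of $\nu_\infty$ under the map $g/\pi$.
\end{definition}

\begin{lemma}\label{conv}
Formula \eqref{limit} holds for every $f$ such that, for some $C>0$ and $k\in\mathbb{N}$,
$$|f(u)-f(v)|\leq C\,|u-v|\,(1+|u|+|v|)^k\qquad(u,v\in\mathbb{R}).$$
\end{lemma}
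\begin{proof}
For $2\leq b\leq\infty$ put
$$G_b=\sum_{n\geq1}v_b(n)S_n,\qquad G_{b,K}=\sum_{n<K}v_b(n)S_n.$$
By Proposition \ref{identity} and Lemma \ref{ae}, formula \eqref{limit} says that $\Lambda_b(f\circ G_b)\rightarrow\Lambda_\infty(f\circ G_\infty)$. From \eqref{dom}, the Cauchy-Schwarz inequality and Lemma \ref{tail} we get
\begin{align*}
|\Lambda_b(f\circ G_b)&-\Lambda_b(f\circ G_{b,K})|\\
&\leq C\,\|G_b-G_{b,K}\|_{L^2(\nu_b)}\,\bigl\|1+|G_b|+|G_{b,K}|\bigr\|_{L^{2k}(\nu_b)}^k\ll_fK^{-1/12},
\end{align*}
uniformly for $2\leq b\leq\infty$. For fixed $K$, the function $f\circ G_{\infty,K}$ is bounded and piecewise continuous, and $f\circ G_{b,K}$ tends to it uniformly, because $v_b(n)\rightarrow v_\infty(n)$. So \eqref{dom} and Lemma \ref{kloo} give $\Lambda_b(f\circ G_{b,K})\rightarrow\Lambda_\infty(f\circ G_{\infty,K})$. Therefore
$$\limsup_{b\rightarrow+\infty}|\Lambda_b(f\circ G_b)-\Lambda_\infty(f\circ G_\infty)|\ll_fK^{-1/12},$$
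and we let $K\rightarrow+\infty$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{main} and \ref{further}]
Lemma \ref{atoms} gives (i) and (a). Condition (a) determines $\mu$, since it prescribes a finite mass for every compact interval.

Lemma \ref{ae}, together with Lemma \ref{tail} for $b=\infty$ and $K=1$, gives $\|g\|_{L^k(\nu_\infty)}\ll k$. So all moments of $\mu$ exist, and $H_k\leq(Ck)^{2k}$ for $k\geq1$. By Lemma \ref{atoms}, $H_k>0$. The even moments are as in (b) by the definition of $\mu$. The odd moments vanish, because $g(1-x)=-g(x)$ almost everywhere.

Lemma \ref{conv} gives \eqref{limit} for all polynomials and all Lipschitz functions. The Lipschitz functions of compact support are dense in $C_0(\mathbb{R})$, and both the average and the integral in \eqref{limit} are at most $\sup|f|$ in absolute value. This proves (c).
\end{proof}

\end{document}
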